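\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{lmodern,hyperref}

\title[A short proof of the Gumbel law at the edge]{A short proof of the Gumbel law at the edge of~radial~Coulomb~gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\zmax}{|z|_{(1)}}

\begin{document}

\begin{abstract}
  Chafaï and Péché showed that the largest modulus in a planar determinantal
  Coulomb gas with a convex radial potential has Gumbel fluctuations. We give a
  short self-contained proof, under weaker assumptions. The distribution
  function is a product over independent layers. Convexity and the inequality
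  $\cosh\geq1$ compare the tails of all these layers with one geometric
  sequence, which is then summed. The normalizing constants of the original
  statement are not right in general, and we prove the theorem with the correct
  ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $(z_1,\ldots,z_n)$ be a random point of $\dC^n$ whose density is a constant
multiple of
\begin{equation}\label{eq:gas}
  \prod_{i=1}^n e^{-nV(|z_i|)}\prod_{1\leq i<l\leq n}|z_i-z_l|^2 .
\end{equation}
This is the Coulomb gas at $\beta=2$ in the radial field $V$. We study its outer
edge $\zmax:=\max_i|z_i|$ as $n\to\infty$. Rider \cite{rider} found Gumbel
fluctuations for $V(t)=t^2$, which is the complex Ginibre ensemble. Chafaï and
Péché \cite{cp} extended this to powers and to uniformly convex potentials. The
purpose of this note is to give a simpler proof of their result.

Throughout, $V:(0,\infty)\to\dR$ is of class $\mathcal{C}^3$ and bounded below,
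and there is a number $t_0>0$ such that
\begin{itemize}
\item \textbf{(H1)} $t_0V'(t_0)=2$ and $\kappa:=V''(t_0)+2/t_0^2>0$;
\item \textbf{(H2)} $tV'(t)$ is less than $2$ on $(0,t_0)$ and is nondecreasing
  on $[t_0,\infty)$.
\end{itemize}
In particular $tV'(t)\geq2+\varepsilon$ for some $\varepsilon>0$ and all large
$t$. Hence $t^{2k-1}e^{-nV(t)}$ is integrable on $(0,\infty)$ for
$1\leq k\leq n$.

\begin{remark}[Convex potentials]\label{rk:convex}
  Our assumptions hold whenever $V$ is smooth and convex and $tV'(t)=2$ has a
  solution $t_0>0$. Indeed, $V\geq V(t_0)-2$ by the tangent at $t_0$, and
  $\kappa\geq2/t_0^2$. For $t<t_0$ we have $tV'(t)\leq tV'(t_0)<2$, and for
  $t\geq t_0$ we have $(tV')'=V'+tV''>0$. Thus every potential satisfying the
  assumptions (A1) and (A2) of \cite[Th.~1.3]{cp} is covered.
\end{remark}

As in \cite{rider,cp}, the starting point is Kostlan's observation
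\cite{kostlan} that the moduli behave as independent layers. We need only the
following form of it, and we include the usual proof.

\begin{theorem}[Product formula]\label{th:product}
  For every $r>0$,
  \[
  \dP(\zmax\leq r)=\prod_{k=1}^n
  \frac{\int_0^r t^{2k-1}e^{-nV(t)}\,dt}{\int_0^\infty t^{2k-1}e^{-nV(t)}\,dt}.
  \]
\end{theorem}

\begin{proof}
  Expanding the Vandermonde determinant and its conjugate gives
  \[
  \prod_{i<l}|z_i-z_l|^2=\sum_{\tau,\tau'\in S_n}\mathrm{sgn}(\tau\tau')
  \prod_{i=1}^n z_i^{\tau(i)-1}\,\overline{z_i}^{\,\tau'(i)-1}.
  \]
  Distinct monomials are orthogonal for a radial weight on a centered disc. So
  only the terms $\tau=\tau'$ contribute to the integral of \eqref{eq:gas} over
  $\{\zmax\leq r\}$, which equals
  $n!\,(2\pi)^n\prod_{k=1}^n\int_0^r t^{2k-1}e^{-nV(t)}\,dt$. Divide by the
  limit as $r\to\infty$.
\end{proof}

We state the power case first. It is \cite[Th.~1.2]{cp}, with a corrected shift
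and with $\alpha>0$ in place of $\alpha\geq1$. It needs no separate analysis,
and Section~\ref{se:power} deduces it from the general case.

\begin{theorem}[Power potentials]\label{th:power}
  Let $V(t)=t^\alpha$ with $\alpha>0$, and let $t_0=(2/\alpha)^{1/\alpha}$. Put
  \[
  c_n:=\log\frac{n}{2\pi(\log n)^2},\qquad
  a_n':=\frac{\sqrt{2\alpha nc_n}}{t_0},\qquad
  b_n':=t_0\Bigl(1+\sqrt{\frac{c_n}{2\alpha n}}\Bigr).
  \]
  Then $a_n'(\zmax-b_n')-\frac12\log(\alpha/2)$ tends in law to a standard
  Gumbel variable, and $\zmax\to t_0$ in probability.
\end{theorem}

The main result is proved in Section~\ref{se:general}.

\begin{theorem}[General potentials]\label{th:general}
  Assume \textup{(H1)} and \textup{(H2)}. For $n$ large, put
  \[
  \gamma_n:=\log\frac{\kappa t_0^2\,n}{8\pi(\log n)^2},\qquad
  a_n:=\sqrt{\kappa n\gamma_n},\qquad
  b_n:=t_0+\sqrt{\frac{\gamma_n}{\kappa n}}.
  \]
  Then, for every $x\in\dR$,
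  \[
  \lim_{n\to\infty}\dP\bigl(a_n(\zmax-b_n)\leq x\bigr)=e^{-e^{-x}}.
  \]
  Consequently $\zmax\to t_0$ in probability.
\end{theorem}

The convergence is uniform in $x$, since the limit is a continuous distribution
function.

\subsection*{The normalizing constants}

In the April 2014 arXiv version of \cite{cp}, Theorem~1.3 is stated with the
scale $\sqrt{nc_n}/C_0$ and the centering $t_0+C_0\sqrt{c_n/n}$, where
$C_0=(\kappa^{3/2}t_0/2)^{-1/2}$. If $\kappa t_0^2=4$, as in the Ginibre case,
these are exactly our $a_n$ and $b_n$. Otherwise that statement cannot hold as
printed. It would give
\[
\sqrt{n/\log n}\,(\zmax-t_0)\to C_0\quad\text{in probability},
\]
whereas by Theorem~\ref{th:general} the limit is $\kappa^{-1/2}$, and
$C_0=\kappa^{-1/2}$ only when $\kappa t_0^2=4$. For example,
$V(t)=t^2/2+t^4/4$ satisfies (A1) and (A2) and has $t_0=1$ and $\kappa=6$.
Similarly, \cite[Th.~1.2]{cp} uses $a_n'$ and $b_n'$ but omits the shift
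$\frac12\log(\alpha/2)$.

The correct normalization is not new. It is the one in \cite{ez,aks,mm}, and Ma
and Meng \cite{mm} note that it differs in form from that of \cite{cp}.

\subsection*{Comments and earlier proofs}

The proof in \cite{cp} expands each of the outer $\sqrt{n\log n}$ or so layers
around its own critical point, beyond the Gaussian term. It then approximates a
Riemann sum and estimates the inner layers separately. Powers are handled there
by Edgeworth expansions and moderate deviations. Ebrahimi and Zohren \cite{ez}
combine a saddle point for each layer with the Euler--Maclaurin formula. Ameur,
Kang and Seo \cite{aks} use quasipolynomials, for a wider family of boundary
confinements. Ma and Meng \cite{mm} obtain sharp rates of convergence. They apply
the Laplace method to each outer layer, sum the resulting nearly geometric
terms, and control the other layers by stochastic monotonicity.

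The closest work is that of García-Zelada \cite{gz}, who proves a Poisson limit
under weaker hypotheses than ours. His hypotheses concern the single function
$V(t)-2\log t$, in our normalization, and we adopt this point of view. As we
recall it, his proof treats the sum over the layers by dominated convergence; we
have not compared the two arguments line by line.

The simplification here is that no layer is expanded on its own. One integral,
independent of the layer, bounds \emph{all} the denominators in
Theorem~\ref{th:product} from below, and this bound is asymptotically sharp for
the layers that matter. There are thus no moving critical points, no Riemann sum,
and no separate estimate for the inner layers. The two devices used are
classical. One is the tangent line bound behind the Mills ratio. The other is
the symmetrization by $\cosh\geq1$, familiar from the lower bound on the Gaussian
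measure of a shifted symmetric set. The method does not apply to $\beta\neq2$ or
to non-radial fields, since it rests on Theorem~\ref{th:product}.

\section{Proof of Theorem \ref{th:power}}\label{se:power}

Here $tV'(t)=\alpha t^\alpha$ is increasing and $\kappa t_0^2=2\alpha$, so
Theorem~\ref{th:general} applies, with $\gamma_n=c_n+\log(\alpha/2)$. Since
$a_n'=\sqrt{\kappa nc_n}$ and $b_n'=t_0+\sqrt{c_n/(\kappa n)}$, we have
\[
\frac{a_n'}{a_n}\to1
\quad\text{and}\quad
a_n'(b_n-b_n')=\sqrt{c_n}\,\bigl(\sqrt{\gamma_n}-\sqrt{c_n}\bigr)
\to\frac12\log\frac{\alpha}{2}.
\]
The result follows from Slutsky's lemma. \qed

\section{Proof of Theorem \ref{th:general}}\label{se:general}

We work in the variable $u=\log(t/t_0)$. Set
\[
U(u):=V(t_0e^u)-V(t_0)-2u
\quad\text{and}\quad
\sigma:=t_0\sqrt{\kappa}.
\]
Then $U'(u)=tV'(t)-2$, so (H1) gives, as $u\to0$,
\begin{equation}\label{eq:taylor}
  U(u)=\tfrac12\sigma^2u^2+O(|u|^3)
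  \quad\text{and}\quad
  U'(u)\sim\sigma^2u.
\end{equation}
By (H2), $U$ is decreasing on $(-\infty,0]$ and convex on $[0,\infty)$, hence
positive away from $0$. Moreover, for some $\lambda>0$,
\begin{equation}\label{eq:growth}
  U(u)\geq\lambda\min(u^2,|u|)\qquad\text{for all }u\in\dR.
\end{equation}
Indeed, $U(u)/\min(u^2,|u|)$ is continuous and positive away from $0$, and tends
to $\sigma^2/2$ at $0$. It is nondecreasing on $[1,\infty)$ by convexity, and its
lower limit at $-\infty$ is at least $2$ because $V$ is bounded below.

With $j=n-k$, the measure $t^{2k-1}e^{-nV(t)}\,dt$ is a constant multiple of
$e^{-nU(u)-2ju}\,du$. Theorem~\ref{th:product} therefore reads
\begin{equation}\label{eq:product}
  \dP(\zmax\leq t_0e^s)=\prod_{j=0}^{n-1}(1-p_j),
  \qquad
  p_j:=\frac{N_j}{Z_j}
  :=\frac{\int_s^\infty e^{-nU(u)-2ju}\,du}{\int_\dR e^{-nU(u)-2ju}\,du}.
\end{equation}
The theorem comes from summing the bounds of the next lemma, whose proof is given
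at the end of the section.

\begin{lemma}[Geometric bounds]\label{le:geom}
  Let $s=s_n>0$ and the integer $J=J_n\geq1$ satisfy $s\to0$,
  $s\sqrt n\to\infty$ and $J/\sqrt n\to0$. Set
  \[
  \theta:=\frac{e^{-nU(s)}}{\sigma s\sqrt{2\pi n}}.
  \]
  There is a sequence $\varepsilon_n\to0$ such that, for $n$ large,
  \[
  p_j\leq(1+\varepsilon_n)\,\theta e^{-2js}\quad(0\leq j<n),
  \qquad
  p_j\geq(1-\varepsilon_n)\,\theta e^{-2js}\quad(0\leq j<J).
  \]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:general}]
  Fix $x\in\dR$ and define $s$ by $t_0e^s=b_n+x/a_n$. Then
  \[
  \sigma s\sqrt n=\sqrt{\gamma_n}+\frac{x}{\sqrt{\gamma_n}}
  +O\Bigl(\frac{\log n}{\sqrt n}\Bigr).
  \]
  So $n\sigma^2s^2\sim\log n$, and $nU(s)=\gamma_n/2+x+o(1)$ by
  \eqref{eq:taylor}. By the definition of $\gamma_n$,
  \[
  \frac{\theta}{2s}
  =\frac{\sigma\sqrt n}{\sqrt{8\pi}}\,\frac{e^{-nU(s)}}{n\sigma^2s^2}
  \sim\frac{\sigma\sqrt n}{\sqrt{8\pi}\,\log n}\,e^{-\gamma_n/2-x}=e^{-x}.
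  \]
  Take $J=\lceil\sqrt n\,(\log n)^{-1/4}\rceil$, so that $J/\sqrt n\to0$ and
  $Js\to\infty$. Lemma~\ref{le:geom} gives
  \[
  (1-\varepsilon_n)\,\theta\,\frac{1-e^{-2Js}}{1-e^{-2s}}
  \leq\sum_{j=0}^{n-1}p_j
  \leq(1+\varepsilon_n)\,\frac{\theta}{1-e^{-2s}},
  \]
  and both bounds tend to $e^{-x}$. It also gives
  $\max_jp_j\leq(1+\varepsilon_n)\theta=O(s)\to0$. Hence
  \[
  \sum_j\log(1-p_j)\sim-\sum_jp_j\to-e^{-x},
  \]
  and \eqref{eq:product} yields the Gumbel limit. Convergence in probability
  follows, as $a_n\to\infty$ and $b_n\to t_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:geom}]
  \emph{Denominators.} The function $W(u):=\max(U(u),U(-u))$ is even and
  $W\geq U$. Therefore, for every $0\leq j<n$,
  \[
  Z_j\geq\int_\dR e^{-nW(u)-2ju}\,du
  =\int_\dR e^{-nW(u)}\cosh(2ju)\,du
  \geq\int_\dR e^{-nW(u)}\,du=:Z_-.
  \]
  For $0\leq j<J$ we also have $Z_j\leq Z_+:=\int_\dR e^{-nU(u)+2J|u|}\,du$.
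  Substitute $u=v/\sqrt n$ in $Z_-$ and $Z_+$. Both integrands tend to
  $e^{-\sigma^2v^2/2}$ by \eqref{eq:taylor}. Once $4J\leq\lambda\sqrt n$, both
  are at most $e^{-\lambda\min(v^2,|v|)+\lambda|v|/2}$ by \eqref{eq:growth}.
  Dominated convergence gives
  \begin{equation}\label{eq:Z}
    Z_-\sim Z_+\sim\frac{\sqrt{2\pi}}{\sigma\sqrt n}.
  \end{equation}

  \emph{Numerators.} Let $h:=1/\sqrt n$. By convexity,
  $U(u)\geq U(s)+(u-s)U'(s)$ for $u\geq s$, and $U(u)\leq U(s)+(u-s)U'(s+h)$ for
  $s\leq u\leq s+h$. Integrating over these two ranges, we get
  \begin{align*}
    e^{2js}N_j&\leq\frac{e^{-nU(s)}}{nU'(s)}=:N_+
    &&(0\leq j<n),\\
    e^{2js}N_j&\geq\frac{e^{-nU(s)}}{nU'(s+h)}\,
    \bigl(1-e^{-nhU'(s+h)}\bigr)\,e^{-2Jh}=:N_-
    &&(0\leq j<J).
  \end{align*}
  Since $h=o(s)$, \eqref{eq:taylor} shows that
  $U'(s+h)\sim U'(s)\sim\sigma^2s$. In particular $nhU'(s+h)\to\infty$. As
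  $Jh\to0$, we obtain
  \begin{equation}\label{eq:N}
    N_-\sim N_+\sim\frac{e^{-nU(s)}}{n\sigma^2s}.
  \end{equation}

  Thus $e^{2js}p_j\leq N_+/Z_-$ for $0\leq j<n$, and $e^{2js}p_j\geq N_-/Z_+$
  for $0\leq j<J$. These two ratios do not depend on $j$, and both are
  equivalent to $\theta$ by \eqref{eq:Z} and \eqref{eq:N}.
\end{proof}

\end{document}
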